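\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Zpinf}{{\mathbb Z_{p^\infty}}}
\newcommand{\F}{{\cal F}}
\newcommand{\calH}{{\cal H}}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}
\title{Perfectness is lost on inverting a prime:\\
a proof with $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Rodr\'{\i}guez,
Scherer, and Viruel: Berrick and Casacuberta's universal acyclic group,
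and already its simplest free factor, cease to be perfect when a prime
is inverted. An epimorphism onto the Pr\"ufer group is read off from the
corner entry of a representation by triangular $3\times 3$ matrices.
No structure theory of groups with unique roots is needed.
\end{abstract}

\section{Introduction}

Farjoun asked whether a localization of a perfect group must be perfect.
Rodr\'{\i}guez, Scherer, and Viruel showed in \cite{RSV} that this fails
for one of the most familiar localizations. Fix a prime $p$ and let $P$
consist of all other primes. A group is \emph{$P$-local} if each of its
elements has exactly one $p$-th root, and $\eta\colon G\to L_PG$ denotes
the universal homomorphism from $G$ to a $P$-local group. Their example
is the perfect group
$$
\calH=\langle\, x_1,x_2,x_3,\dots \mid x_i=[x_{2i},x_{2i+1}]
\mbox{ for all } i\geq 1\,\rangle ,
$$
where we write $[a,b]=aba^{-1}b^{-1}$. The universal acyclic group $\F$
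of Berrick and Casacuberta \cite{BC} is defined as a free product, one of
whose factors is $\calH$, and this is all we need to know about it. The
purpose of this note is to give a simpler proof of
\cite[Theorem~4.5]{RSV}.

\bigskip

\noindent{\bf Theorem \ref{main}}
{\it For every prime $p$, the group $L_P\calH$ maps onto the Pr\"ufer
group $\Zpinf=\Z[1/p]/\Z$, and so does $L_P\F$. Hence neither group is
perfect.}

\bigskip

The topological consequence \cite[Corollary~4.6]{RSV} follows as well.

\bigskip

\noindent{\bf Corollary \ref{spaces}}
{\it For every prime $p$, neither $L_PB\calH$ nor $L_PB\F$ is an acyclic
space.}

\bigskip

The proof in \cite{RSV}, the only earlier one known to us, describes
$L_P\calH$ as a transfinite tower of amalgamated products and builds the
epimorphism along the tower. The hard point is that roots stay unique in
the tower. This comes from Baumslag's theory of the class
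${\cal P}_\omega$ \cite{Bau}, which Myasnikov and Remeslennikov later
recast in terms of CSA-groups \cite{MR}. Both versions rest on an analysis
of centralizers in amalgams. To place $\calH$ in Baumslag's class,
\cite{RSV} also needs to control roots and centralizers in $\calH$, and
does so through a basis for the commutator subgroup of a free group.
Badzioch and Feshbach \cite{BF} answered Farjoun's question independently,
but with a different group and a different localization.

We use none of this, and we never determine the structure of $L_P\calH$.
The idea is that on a group of matrices
$$
\begin{pmatrix}1&\alpha&\gamma\\ 0&u&\beta\\ 0&0&1\end{pmatrix}
$$
in which $\alpha$ and $\beta$ are integral, the corner $\gamma$ is
additive modulo integral elements. Extracting a $p$-th root brings a
denominator $p$ into $\gamma$, whereas it divides $\alpha$ and $\beta$ by
$1+u+\dots+u^{p-1}$. If $u\neq 1$ belongs to an ordered group, this sum
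has an inverse which is a formal series with \emph{integer} coefficients,
so $\alpha$ and $\beta$ stay integral. The case $u=1$ is disposed of by
letting $u$ range over the largest orderable quotient of $L_P\calH$.

The tools are classical, and the little we need about them is proved
below. The series are those of Mal'cev \cite{Mal} and Neumann \cite{Neu}.
Triangular matrices over group rings go back to Magnus \cite{Mag}, and a
$3\times3$ version appears in Gupta's work \cite{Gup}. Invertibility of
$1+u+\dots+u^{p-1}$ is the usual condition for a module to be $P$-local,
see \cite{CP}. Finally, Proposition~\ref{quotient} uses McLain's group
\cite{McL}, in the same way as \cite{BF} uses finite unitriangular
matrices to detect $x_1$.

\section{Triangular matrices over an ordered group}

An \emph{ordered group} is a group with a total order invariant under
left and right multiplication. In such a group $y<z$ implies $y^p<z^p$,
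so $p$-th roots are unique when they exist. Throughout this section $U$
is an ordered group.

Let $S$ be the ring of formal series $\sum_{u\in U}c_uu$ with
$c_u\in\Z[1/p]$ whose support $\{u\mid c_u\neq0\}$ is well-ordered, and
let $R\subset S$ be the subring of series with integer coefficients. We
recall why series can be multiplied. If $X,Y\subseteq U$ are
well-ordered, every infinite sequence of distinct pairs
$(x,y)\in X\times Y$ has a subsequence which is non-decreasing in both
coordinates, and along it $xy$ increases strictly. So $XY$ is
well-ordered and each of its elements comes from finitely many pairs.

\begin{lemma}
\label{units}
If $u\in U$ and $u\neq1$, then $1-u$ and $\nu(u)=1+u+\dots+u^{p-1}$ are
units of $R$.
\end{lemma}

\begin{proof}
The inverse of $1-u$ is $1+u+u^2+\cdots$ if $u>1$, and
$-u^{-1}-u^{-2}-\cdots$ if $u<1$. Since $u^p\neq1$, the element
$\nu(u)=(1-u^p)(1-u)^{-1}$ is a unit too.
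\end{proof}

\begin{definition}
{\rm Let $T(S)$ be the group of the matrices displayed in the
introduction, with $u\in U$ and $\alpha,\beta,\gamma\in S$. We write such
a matrix as $(u,\alpha,\beta,\gamma)$ and say that it \emph{lies over}
$u$. The matrices with entries in $R$ form the subgroup $T(R)$.}
\end{definition}

In this notation the product is
\begin{equation}
\label{product}
(u,\alpha,\beta,\gamma)(u',\alpha',\beta',\gamma')
=(uu',\ \alpha u'+\alpha',\ \beta+u\beta',\ \gamma+\gamma'+\alpha\beta'),
\end{equation}
and iterating it gives
\begin{equation}
\label{power}
(u,\alpha,\beta,\gamma)^p
=\Bigl(u^p,\ \alpha\,\nu(u),\ \nu(u)\beta,\
p\gamma+\sum_{0\leq i<j<p}\alpha u^i\beta\Bigr).
\end{equation}

\begin{lemma}
\label{target}
The group $T(S)$ is orderable. If $U$ is $P$-local, then so is $T(S)$.
\end{lemma}

\begin{proof}
Call a series positive if its first non-zero coefficient is positive.
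This orders the additive group of $S$, and multiplication by an element
of $U$ on either side preserves the order. By (\ref{product}), the
lexicographic order on quadruples is then invariant on both sides.

Suppose that $U$ is $P$-local. Each $\nu(u)$ is a unit of $S$, by
Lemma~\ref{units} and because $\nu(1)=p$. So for any prescribed value of
the right-hand side of (\ref{power}) we can solve uniquely for $u$, then
for $\alpha$ and $\beta$, and then for $\gamma$.
\end{proof}

The following computation will allow us to map $\calH$ to $T(R)$.

\begin{proposition}
\label{lift}
Let $a,b\in U$ with $u=[a,b]\neq1$. Every element of $T(R)$ lying over
$u$ equals $[A,B]$ for some $A,B\in T(R)$ lying over $a$ and $b$
respectively.
\end{proposition}

\begin{proof}
For $g=(u,\alpha,\beta,\gamma)\in T(R)$ put
$$
\delta(g)=\gamma+\alpha(1-u)^{-1}\beta,\qquad
n=\bigl(1,\ \alpha(1-u)^{-1},\ (u-1)^{-1}\beta,\ 0\bigr).
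$$
By (\ref{product}) we have $ng=(u,0,0,\delta(g))\,n$. Thus two elements
over $u$ with the same value of $\delta$ are conjugate by an element of
$T(R)$ lying over $1$. It is therefore enough to show that
$\delta([A,B])$ can be any element of $R$.

Take $A=(a,0,0,0)$ and $B=(b,r,1,0)$ with $r\in R$. Then $AB=(ab,r,a,0)$
and $BA=(ba,ra,1,0)$, and the equation $AB=[A,B]BA$ gives
$$
[A,B]=(u,\ \xi,\ a-u,\ -\xi),\qquad\mbox{where }\xi=r(1-a)(ba)^{-1}.
$$
Consequently
$$
\delta([A,B])=-\xi+\xi(1-u)^{-1}(a-u)=r\,(1-a)(ba)^{-1}(1-u)^{-1}(a-1).
$$
As $a\neq1$, this is $r$ times a unit of $R$ which does not depend
on~$r$.
\end{proof}

\section{The largest orderable quotient}

We now choose $U$. Write $L=L_P\calH$, let $K$ be the intersection of all
normal subgroups $N$ of $L$ such that $L/N$ is orderable, and set
$U=L/K$. This group embeds in the product of those $L/N$, which can be
ordered lexicographically once the factors are well-ordered. So $U$ is an
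ordered group, and \emph{every homomorphism from $L$ to an orderable
group factors through $U$}. We write $\bar y$ for the image in $U$ of an
element $y$ of $L$ or of $\calH$.

\begin{proposition}
\label{quotient}
The group $U$ is $P$-local, and $\bar x_i\neq1$ for all $i$.
\end{proposition}

\begin{proof}
In $U$, $p$-th roots exist because it is a quotient of $L$, and they are
unique because it is ordered. For the second claim it suffices to map
$\calH$ to an orderable $P$-local group without killing any $x_i$, since
such a map factors through $L$ and then through $U$.

Let $M$ be McLain's group of matrices $1+\sum_{s<t}c_{s,t}E_{s,t}$, where
the sum is finite, $s,t,c_{s,t}\in\Q$, and the $E_{s,t}$ are matrix units.
It is a directed union of finite-dimensional unitriangular groups over
$\Q$, in which $g$ has the unique $p$-th root $\exp(\frac1p\log g)$. So
$M$ is $P$-local. Order the positions $(s,t)$ first by $t-s$ and then by
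$s$, and declare $g<h$ if the first non-zero entry of $h-g$ is positive.
Multiplying $h-g$ on either side by an element of $M$ only changes
entries at positions where $t-s$ is larger than it is for that first
entry. So $M$ is an ordered group.

For $2^k\leq i<2^{k+1}$, send $x_i$ to $1+E_{i/2^k,\,(i+1)/2^k}$. The
relations of $\calH$ hold because $[1+E_{r,s},1+E_{s,t}]=1+E_{r,t}$
whenever $r<s<t$.
\end{proof}

\section{The counterexample}

We need one formal consequence of the universal property of $L$.

\begin{lemma}
\label{generation}
If a subgroup $L_0$ of $L$ contains $\eta(\calH)$ and is closed under
taking $p$-th roots, then $L_0=L$.
\end{lemma}

\begin{proof}
Since $L_0$ is $P$-local, $\eta\colon\calH\to L_0$ extends to a
homomorphism $L\to L_0$. By uniqueness of extensions, the composite
$L\to L_0\subseteq L$ is the identity.
\end{proof}

\begin{theorem}
\label{main}
For every prime $p$, the group $L_P\calH$ maps onto the Pr\"ufer group
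$\Zpinf=\Z[1/p]/\Z$, and so does $L_P\F$. Hence neither group is perfect.
\end{theorem}

\begin{proof}
We apply Section~2 to the group $U$ of Section~3. Put
$g_1=(\bar x_1,0,0,1)$. Given $g_i\in T(R)$ over $\bar x_i\neq1$,
Proposition~\ref{lift} provides $g_{2i},g_{2i+1}\in T(R)$ over
$\bar x_{2i},\bar x_{2i+1}$ with $g_i=[g_{2i},g_{2i+1}]$. Thus
$x_i\mapsto g_i$ defines a homomorphism $\calH\to T(R)$. As $T(S)$ is
$P$-local by Lemma~\ref{target}, it extends to
$$
f\colon L\longrightarrow T(S),\qquad
f(y)=(\bar y,\alpha(y),\beta(y),\gamma(y)).
$$
The first coordinate is indeed $\bar y$, because two homomorphisms from
$L$ to the $P$-local group $U$ which agree on $\eta(\calH)$ are equal.

We claim that $\alpha(y)$ and $\beta(y)$ belong to $R$ for all $y\in L$.
The elements with this property form a subgroup $L_0$ containing
$\eta(\calH)$. Suppose that $y^p\in L_0$. If $\bar y\neq1$, then
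(\ref{power}) and Lemma~\ref{units} give
$$
\alpha(y)=\alpha(y^p)\,\nu(\bar y)^{-1}\in R,\qquad
\beta(y)=\nu(\bar y)^{-1}\beta(y^p)\in R.
$$
If $\bar y=1$, then $f(y)=1$, since $T(S)$ is orderable and so $f$
factors through $U$. In both cases $y\in L_0$, and the claim follows from
Lemma~\ref{generation}.

By the claim and (\ref{product}), we have
$\gamma(yz)\equiv\gamma(y)+\gamma(z)$ modulo $R$. Taking the coefficient
of $1\in U$ in $\gamma(y)$, modulo $\Z$, therefore defines a homomorphism
$$
\chi\colon L\longrightarrow \Z[1/p]/\Z .
$$
If $y$ is the $p^k$-th root of $\eta(x_1)$, then $f(y)$ is the unique
$p^k$-th root of $g_1$, namely $(\bar y,0,0,p^{-k})$. Hence
$\chi(y)=p^{-k}+\Z$, and $\chi$ is onto.

Finally, the free factor $\calH$ is a retract of $\F$, so that $L_P\F$
maps onto $L_P\calH$ by functoriality.
\end{proof}

For spaces, $L_P$ is localization with respect to the degree $p$ self-map
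of the circle \cite{CP}. By definition, a connected space $X$ is
$P$-local when the $p$-th power map of $\Omega X$ is a weak equivalence.

\begin{corollary}
\label{spaces}
For every prime $p$, neither $L_PB\calH$ nor $L_PB\F$ is an acyclic
space.
\end{corollary}

\begin{proof}
The space $BL$ is $P$-local, so $B\eta\colon B\calH\to BL$ factors up to
homotopy through $X=L_PB\calH$. Since $\pi_1X$ is $P$-local, its image in
$L$ is closed under $p$-th roots. This image contains $\eta(\calH)$, so it
is all of $L$ by Lemma~\ref{generation}. Theorem~\ref{main} now yields an
epimorphism $H_1(X;\Z)\epi\Zpinf$. The same holds for $L_PB\F$, which has
$X$ as a homotopy retract.
\end{proof}

The argument does not ask whether $\eta$ is injective or whether $K$ is
trivial, which is why it can do without the structure theory. For finer
information about $L_P\calH$, such as the fact that it contains $\calH$,
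the reader should turn to \cite{Bau} and \cite{RSV}.

\end{document}
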